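\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Sm}{\mathbb{S}}
\newcommand{\al}{\alpha}
\newcommand{\var}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Non-radial bifurcation for the $N$-Laplacian Liouville equation]{A direct proof of non-radial bifurcation for the H\'enon type $N$-Laplacian Liouville equation}
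\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the weighted Liouville equation
\[
-\Delta_N u=|x|^{N\al}e^u,\qquad x\in\R^N,\quad N\ge2.
\]
Dai, Duan, Gui and Li showed that continua of non-radial solutions bifurcate from the radial solution at $\al(k)=\frac{\sqrt{k(N-1)(k+N-2)}}{N-1}-1$ for each $k\ge2$. They solve approximate problems on large balls and pass to the limit through a long series of uniform estimates. We give a short, self-contained proof of their theorem, including the symmetries, asymptotics and total mass of the solutions. No approximation is used. We write the equation as one compact fixed point problem in a weighted $L^2$ space on the cylinder, remove the scaling invariance by a projection, and apply the Leray--Schauder degree.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the quasi-linear equation
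\begin{equation}\label{eq}
-\Delta_N u=|x|^{N\al}e^{u},\qquad x\in\R^N,
\end{equation}
where $N\ge2$, $\al>0$ and $\Delta_Nu=\operatorname{div}(|\nabla u|^{N-2}\nabla u)$. Solutions belong to $W^{1,N}_{loc}(\R^N)$ and satisfy \eqref{eq} weakly, with test functions in $C^1_c(\R^N)$. Throughout, $b$ and $\al$ are related by
\[
b=b(\al):=\frac{N(\al+1)}{N-1}.
\]
The equation has the radial solution
\[
U_\al(x)=\ln\frac{C_{N,\al}}{(1+|x|^b)^N},\qquad C_{N,\al}=(N-1)b\,(Nb)^{N-1},
\]
together with its rescalings $U_\al(Rx)+N(\al+1)\ln R$, $R>0$.

\subsection{Background and main result}
For $\al=0$, the solutions of finite mass were classified by Chen and Li \cite{CL} when $N=2$ and by Esposito \cite{E} in all dimensions. The range $-1<\al<0$ is treated by Ciraolo, Esposito and Li \cite{CEL}. For $\al>0$ symmetry can fail: when $N=2$, Prajapat and Tarantello \cite{PT} proved that non-radial solutions of finite mass exist exactly for integer $\al$. In higher dimensions, building on the case $\al=0$ due to Takahashi \cite{Ta}, it was shown in \cite{CEL} that the linearized equation at $U_\al$ has bounded non-radial solutions precisely at the values
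\[
\al(j):=\frac{\sqrt{j(N-1)(j+N-2)}}{N-1}-1,\qquad j=1,2,\dots.
\]
These values increase with $j$, and $\al(1)=0$. Dai, Duan, Gui and Li \cite{DDGL} then proved that bifurcation occurs at every $\al(k)$ with $k\ge2$. Their method follows the work on the critical H\'enon equation in \cite{GGN} and on its $p$-Laplacian version in \cite{DDGL0}.

To state their theorem, let $X_\gamma$ be the Banach space of those $g\in W^{1,N}(\R^N)$ for which
\[
\|g\|_{X_\gamma}:=\max\Big\{\|g\|_{W^{1,N}(\R^N)},\ \sup_{\R^N}(1+|x|)^\gamma|g(x)|\Big\}<\infty .
\]

\begin{defn}\label{def}
Let $\mathcal C$ be a set of pairs $(\al,u)$, where $u$ solves \eqref{eq} with exponent $\al$. We call $\mathcal C$ a \emph{continuum of non-radial solutions bifurcating from $(\bar\al,U_{\bar\al})$} if $\{(\al,e^u):(\al,u)\in\mathcal C\}$ is compact and connected in $\R\times X_\gamma$, the set $\mathcal C$ contains $(\bar\al,U_{\bar\al})$ and at least one other pair, and $u$ is non-radial for every other pair.
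\end{defn}

By connectedness, non-radial solutions then accumulate at $(\bar\al,e^{U_{\bar\al}})$, as required in \cite[Definition 1.5]{DDGL}. Our purpose is to give a simple proof of the following result.

\begin{thm}[{\cite[Theorem 1.6]{DDGL}}]\label{main}
Let $N\ge2$ and $k\ge2$, and fix $0<\gamma<\frac{N^2(\al(k)+1)}{N-1}$.
\begin{itemize}
\item[(i)] A continuum of $\Or(N-1)$-invariant non-radial solutions of \eqref{eq} bifurcates from $(\al(k),U_{\al(k)})$.
\item[(ii)] If $k$ is even, then for each $l=1,\dots,[\frac N2]$ a continuum of $\Or(N-l)\times\Or(l)$-invariant non-radial solutions bifurcates from $(\al(k),U_{\al(k)})$. Two of these $[\frac N2]$ continua meet only at the bifurcation point.
\end{itemize}
Every pair $(\al,u)$ on these continua satisfies $u\in C^{1,\eta}_{loc}(\R^N)$ for some $\eta\in(0,1)$,
\begin{equation}\label{asy}
\Big|u(x)+\frac{N^2(\al+1)}{N-1}\ln(1+|x|)\Big|\le C,\qquad |\nabla u(x)|\le\frac{C}{1+|x|}\qquad\text{in }\R^N,
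\end{equation}
and, with $\omega_N$ the volume of the unit ball,
\begin{equation}\label{mass}
\int_{\R^N}|x|^{N\al}e^u\dd x=M_\al:=N\Big(\frac{N^2}{N-1}\Big)^{N-1}(\al+1)^{N-1}\omega_N .
\end{equation}
\end{thm}

\begin{rem}
By \eqref{asy}, $e^u\in X_{\gamma'}$ for every $\gamma'<\frac{N^2(\al+1)}{N-1}$. The weight used in \cite{DDGL} is $\gamma=N(\al+1)+\frac12$ with $\al$ near $\al(k)$, and it lies in the range allowed above. As in \cite[Definition 1.5 and Theorem 5.4]{DDGL}, the exponent $\al$ is the bifurcation parameter. Each solution on a continuum comes with its own $\al$, and we do not assert that $\al$ stays constant.
\end{rem}

\subsection{The main difficulties and comparison with the known proof}
Three things obstruct a standard bifurcation argument. Solutions tend to $-\infty$ at infinity. Because of scaling, $U_\al$ is degenerate for every $\al$. Finally, when $N\ge3$, the linearized operator loses ellipticity at the origin, where $\nabla U_\al=0$.

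In \cite{DDGL} the bifurcation is carried out on large balls, where the radial degeneracy disappears. One must then show that the branches converge as the radius grows, and that their limit neither drifts along the rescalings of $U_\al$ nor collapses onto the radial curve. This takes a spectral convergence analysis, barrier constructions, two weighted Hardy inequalities, Moser iterations on annuli, boundary gradient estimates and Hopf's lemma. None of these is needed here, and we use no result of \cite{DDGL}.

\subsection{Key ingredients of the proof}
We pass to the cylinder, in a variable in which the radial profile does not depend on $\al$, and take $f=1-e^{u-U_\al}$ as the unknown. The proof has three steps.

First, we recover $u$ from $f$ by minimizing a convex energy. One truncation argument bounds $u-U_\al$ on all of $\R^N$, which takes care of the behavior at infinity. Second, we differentiate this solution operator at $f=0$ in the $L^2$ topology only. It suffices to test the equation with the explicit eigenfunctions of the linearized operator, so the degeneracy at the origin causes no trouble. Third, we project out the scaling direction \emph{inside the exponential}. The resulting multiplier changes the weight $|x|^{N\al}$ by a monotone radial factor, and the Pohozaev identity forces it to vanish. What remains is a compact map whose fixed point index changes sign at $\al(k)$.

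Several of these ideas have earlier sources. Projecting out the scaling direction and then proving that the multiplier vanishes was done for semilinear problems by Gladiali, Grossi and Wei \cite{GGW} and by Dancer, Gladiali and Grossi \cite{DGG}. The obstruction for monotone weights is that of Kazdan and Warner \cite{KW}. Bifurcation on the cylinder was used for the H\'enon equation by Jiang and Xiong (see the account in \cite[Section 1]{DDGL}) and for singular $Q$-curvature equations in \cite{LLWY}. The convex energy is the one in the Onofri inequality of del Pino and Dolbeault \cite{dPD}. Its natural function space was studied in \cite{BCM} and, together with its scale invariance, for $-1<\al\le0$ in \cite{BCFM}. For the spectrum of linearized $p$-Laplace operators in weighted spaces, see \cite{AP,FN}. The truncation is Stampacchia's \cite{St}, the degree argument goes back to Krasnosel'skii and Rabinowitz \cite{R}, and the choice of symmetry groups comes from Smoller and Wasserman \cite{SW}.

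Besides textbook facts on Sobolev spaces, spherical harmonics and degree theory, we use one external result, the interior estimate of DiBenedetto \cite{DiB} and Tolksdorf \cite{To}. If $u\in W^{1,N}(\Omega)\cap L^\infty(\Omega)$ solves $-\Delta_Nu=g\in L^\infty(\Omega)$ and $\Omega'\Subset\Omega$, then for some $\eta=\eta(N)\in(0,1)$,
\begin{equation}\label{reg}
\|u\|_{C^{1,\eta}(\Omega')}\le C(N,\Omega,\Omega')\big(\|u\|_{L^\infty(\Omega)}+\|g\|_{L^\infty(\Omega)}^{1/(N-1)}\big).
\end{equation}

Section 2 sets up the problem on the cylinder and computes the spectrum. Section 3 studies the solution operator, and Section 4 proves Theorem \ref{main}.

\medskip
\noindent{\bf Notations.} The constants $c,C>0$ may change from line to line and are uniform for $\al$ in compact subsets of $(0,\infty)$. We write $A\sim B$ if $cB\le A\le CB$. The space of spherical harmonics of degree $j$ is $\Y_j$.

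\section{The problem on the cylinder and the spectrum of the linearized operator}

\subsection{The change of variables and the energy space}
We identify $\R^N\setminus\{0\}$ with $\Sigma=\R\times\Sm^{N-1}$ through $s=b\ln|x|$ and $\theta=x/|x|$. Let $\mathrm dV=\mathrm ds\dd\theta$, where $\mathrm d\theta$ is the uniform probability measure on $\Sm^{N-1}$, and put
\[
D_bv=(v_s,\,b^{-1}\nabla_\theta v),\qquad D=D_1,\qquad \e=(1,0),\qquad \A(\xi)=|\xi|^{N-2}\xi .
\]
Then $U_\al=\ln C_{N,\al}-Nw_0$ with $w_0(s)=\ln(1+e^s)$. Define
\[
t:=w_0'=\frac{e^s}{1+e^s},\qquad \rho:=(t^{N-1})',\qquad \mathrm d\mu:=\rho\dd V .
\]
We have $t'=t(1-t)$ and
\begin{equation}\label{rho}
\rho=(N-1)t^{N-1}(1-t)=(N-1)e^{(N-1)s-Nw_0}\le(N-1)e^{-|s|}.
\end{equation}
Thus $\mu$ is a probability measure that does not depend on $\al$. We write $\|\cdot\|_q$ for the norm of $L^q(\mu)$, $\ip{\cdot}{\cdot}$ for the scalar product of $L^2(\mu)$, and $L^2_0$ for the functions in $L^2(\mu)$ of mean zero. Since $\int t\dd\mu=\int_0^1t\dd(t^{N-1})=\frac{N-1}N$, the function
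\[
Z:=t-\tfrac{N-1}{N}
\]
belongs to $L^2_0$. It represents the scaling direction.

Note that $|\nabla_x\varphi|=b|x|^{-1}|D_b\varphi|$ and $\mathrm dx=N\omega_Nb^{-1}|x|^N\mathrm dV$, while $M_\al=N\omega_N(Nb)^{N-1}$. Hence, if $u=-Nw+\text{const}$,
\begin{equation}\label{transfer}
|\nabla u|^{N-2}\nabla u\cdot\nabla\varphi\dd x=-M_\al\,\A(D_bw)\cdot D_b\varphi\dd V,\qquad |x|^{N\al}e^{U_\al}\dd x=M_\al\dd\mu .
\end{equation}

Let $E$ be the space of $v\in W^{1,N}_{loc}(\Sigma)$ with
\[
\E(v):=\int_\Sigma\big(t^{N-2}|Dv|^2+|Dv|^N\big)\dd V<\infty,
\]
and let $E_0=E\cap L^2_0$, with norm $\|t^{\frac{N-2}2}Dv\|_{L^2(\mathrm dV)}+\|Dv\|_{L^N(\mathrm dV)}$. By the next lemma, $Dv$ ranges over a closed subspace of a reflexive space, so $E_0$ is a reflexive Banach space.

\begin{lem}\label{emb}
Let $1\le q<\infty$. Then $E\subset L^q(\mu)$, and $E_0$ embeds compactly in $L^q(\mu)$. If $v\in E$ has mean zero or satisfies $\mu(\{v=0\})\ge\frac12$, then $\|v\|_q\le C_q\|Dv\|_{L^N(\mathrm dV)}$.
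\end{lem}

\begin{proof}
For $j\in\mathbb Z$, let $v_j$ be the $\mathrm dV$-average of $v$ over $\Sigma_j=(j,j+1)\times\Sm^{N-1}$. The Sobolev--Poincar\'e inequality in dimension $N$ bounds both $\|v-v_j\|_{L^q(\Sigma_j,\mathrm dV)}$ and $|v_{j+1}-v_j|$ by $C\|Dv\|_{L^N(\mathrm dV)}$. Therefore
\begin{equation}\label{slab}
\|v-v_0\|_{L^q(\Sigma_j,\mathrm dV)}\le C(1+|j|)\|Dv\|_{L^N(\mathrm dV)} .
\end{equation}
Summing over $j$ with the weight \eqref{rho} gives $\|v-v_0\|_q\le C\|Dv\|_{L^N(\mathrm dV)}$. Under either hypothesis on $v$ we have $|v_0|\le2\|v-v_0\|_q$, and the inequality follows. The tails of the sum are uniformly small on bounded subsets of $E_0$, so Rellich's theorem gives compactness.
\end{proof}

\subsection{The spectrum}
The bilinear form of the linearized operator is
\[
Q_b(v,\phi):=\int_\Sigma\A'(t\e)D_bv\cdot D_b\phi\dd V=\int_\Sigma t^{N-2}\big((N-1)v_s\phi_s+b^{-2}\nabla_\theta v\cdot\nabla_\theta\phi\big)\dd V .
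\]
It can be diagonalized explicitly.

\begin{lem}\label{spec}
For each $\al>0$ there are functions $\psi_{j,i}(s)$ and numbers $\Lambda_{j,i}$, $j,i\ge0$, with the following properties.
\begin{itemize}
\item[(a)] The products $\phi=\psi_{j,i}Y$, where $Y$ runs through an orthonormal basis of $\Y_j$, form an orthonormal basis of $L^2(\mu)$. They belong to $E$, and
\begin{equation}\label{eig}
Q_b(v,\phi)=\Lambda_{j,i}\ip v\phi\qquad\text{for all }v\in E.
\end{equation}
\item[(b)] $\psi_{0,0}=1$ and $\psi_{0,1}$ is a multiple of $Z$. All $\Lambda_{j,i}$ except $\Lambda_{0,0}$ are positive, and $\Lambda_{j,i}\to\infty$ as $j+i\to\infty$.
\item[(c)] $\Lambda_{j,i}>N$ if $i\ge1$ and $(j,i)\ne(0,1)$. For $j\ge1$, the number $\Lambda_{j,0}-N$ has the sign of $\al(j)-\al$, and vanishes exactly when $\al=\al(j)$.
\end{itemize}
\end{lem}

\begin{proof}
On functions $\psi(s)Y(\theta)$ with $Y\in\Y_j$, the operator associated with $Q_b$ in $L^2(\mu)$ reads, in the variable $t\in(0,1)$,
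\[
L\psi=-t(1-t)\psi_{tt}-(N-1-Nt)\psi_t+\frac{m_j}{t(1-t)}\psi,\qquad m_j=\frac{j(j+N-2)}{(N-1)b^2}.
\]
For any exponents $\sigma,\tau$, differentiation gives
\begin{equation}\label{mono}
\frac{L[t^\sigma(1-t)^\tau]}{t^\sigma(1-t)^\tau}=(\sigma+\tau)(\sigma+\tau+N-1)+\frac{m_j-\sigma(\sigma+N-2)}{t}+\frac{m_j-\tau^2}{1-t}.
\end{equation}
Define $\sigma_j,\tau_j\ge0$ by $\sigma_j(\sigma_j+N-2)=\tau_j^2=m_j$. By \eqref{mono}, $L$ acts triangularly on the functions $t^{\sigma_j+i}(1-t)^{\tau_j}$, $i\ge0$, with the distinct diagonal entries
\[
\Lambda_{j,i}=\nu(\nu+N-1),\qquad \nu=\sigma_j+\tau_j+i .
\]
So $L$ has normalized eigenfunctions $\psi_{j,i}=t^{\sigma_j}(1-t)^{\tau_j}P_{j,i}(t)$, with $P_{j,i}$ a polynomial of degree $i$. By the Weierstrass theorem, their span is dense in $L^2(\R,\rho\dd s)$.

Each $\phi=\psi_{j,i}Y$ is bounded, and $|D\phi|$ decays exponentially as $|s|\to\infty$. Indeed $\sigma_j,\tau_j>0$ for $j\ge1$, while for $j=0$ the function $\phi$ is a polynomial in $t$. Hence $\phi\in E$. By \eqref{slab}, integration by parts against $v\in E$ leaves no boundary terms, which proves \eqref{eig}. Orthogonality follows from the symmetry of $Q_b$. This proves (a). Part (b) follows from the formulas, since $\psi_{0,1}$ is affine in $t$ and orthogonal to $1$.

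Finally, $\Lambda_{j,i}-N$ has the sign of $\nu-1$. The sum $\sigma_j+\tau_j$ is a strictly increasing function of $m_j$. It vanishes at $m_j=0$ and equals $\frac1N+\frac{N-1}N=1$ at $m_j=\big(\frac{N-1}N\big)^2$. Since $m_j=\big(\frac{N-1}N\big)^2\big(\frac{\al(j)+1}{\al+1}\big)^2$ for $j\ge1$, we obtain (c).
\end{proof}

Write $\Lambda_\phi$ for the eigenvalue of a basis function $\phi$. Bessel's inequality for the form $Q_b$, together with \eqref{eig}, gives $\sum_\phi\Lambda_\phi\ip v\phi^2\le Q_b(v,v)$ for $v\in E$. By (b),
\begin{equation}\label{poinc}
\|v\|_2^2\le C\,Q_b(v,v)\quad\text{for }v\in E_0,\qquad \{v\in E_0:Q_b(v,v)\le1\}\ \text{is precompact in }L^2_0 .
\end{equation}
We denote by $K_b$ the compact self-adjoint operator on $L^2_0$ with $K_b\phi=\Lambda_\phi^{-1}\phi$ for all basis functions $\phi\ne1$.

\section{The solution operator and its estimates}

For $\xi,\zeta\in\R^N$ set
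\[
W(\xi,\zeta)=\tfrac1N|\xi+\zeta|^N-\tfrac1N|\xi|^N-\A(\xi)\cdot\zeta,\qquad \B(\xi,\zeta)=\partial_\zeta W=\A(\xi+\zeta)-\A(\xi).
\]
We have $\B=\int_0^1\A'(\xi+r\zeta)\zeta\dd r$, and the eigenvalues of $\A'(\xi)$ lie between $|\xi|^{N-2}$ and $(N-1)|\xi|^{N-2}$. This gives the familiar bounds
\begin{equation}\label{ineq}
W\sim\B\cdot\zeta\sim|\xi|^{N-2}|\zeta|^2+|\zeta|^N,\qquad |\B|\le C\big(|\xi|^{N-2}|\zeta|+|\zeta|^{N-1}\big).
\end{equation}
Moreover, for every $\delta>0$,
\begin{equation}\label{taylor}
|\B(\xi,\zeta)-\A'(\xi)\zeta|\le\delta|\xi|^{N-2}|\zeta|+C_\delta|\zeta|^{N-1}.
\end{equation}
To see this, take $|\xi|=1$ by homogeneity. The first term on the right suffices for small $|\zeta|$, and the second suffices otherwise. For $N=2$ the left side is zero.

For $f\in L^2_0$, consider the functional
\[
I_{b,f}(v)=\int_\Sigma W(t\e,D_bv)\dd V-\ip fv,\qquad v\in E .
\]
It is unchanged by adding constants to $v$. On $E_0$ it is strictly convex, continuous and coercive, by \eqref{ineq} and \eqref{poinc}. So it has a unique minimizer $v=G_bf\in E_0$, which satisfies
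\begin{equation}\label{EL}
\int_\Sigma\B(t\e,D_bv)\cdot D_b\phi\dd V=\ip f\phi\qquad\text{for all }\phi\in E .
\end{equation}
By uniqueness, $G_b0=0$ and $G_b$ commutes with the action of $\Or(N)$.

We first prove that $G_b$ is bounded and compact.

\begin{prop}\label{G}
For $f\in L^2_0$ and $v=G_bf$,
\begin{equation}\label{bounds}
\|v\|_2^2+\E(v)\le C\|f\|_2^2,\qquad \|v\|_\infty\le C\|f\|_2^{1/(N-1)} .
\end{equation}
If $b_n\to b$ and $f_n\rightharpoonup f$ weakly in $L^2_0$, then $G_{b_n}f_n\to G_bf$ strongly in $L^2_0$.
\end{prop}

\begin{proof}
Taking $\phi=v$ in \eqref{EL} gives $c\,\E(v)\le\|f\|_2\|v\|_2$. The first bound then follows from \eqref{poinc}.

For the second, assume $f\ne0$. Let $h_0$ be a median of $v$ with respect to $\mu$, and put $A(h)=\mu(\{v>h\})$ and $q=4N-2$. For $h\ge h_0$ the function $\phi=(v-h)_+$ vanishes on a set of measure at least $\frac12$. By Lemma \ref{emb}, \eqref{ineq}, \eqref{EL} and H\"older's inequality,
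\[
\|\phi\|_q^N\le C\int_\Sigma|D\phi|^N\dd V\le C\ip f\phi\le C\|f\|_2\|\phi\|_q\,A(h)^{\frac12-\frac1q}.
\]
Since $\frac12-\frac1q=\frac{2(N-1)}q$, we get $\|\phi\|_q\le R\,A(h)^{2/q}$ with $R=C\|f\|_2^{1/(N-1)}$. Hence
\[
A(h')\le\Big(\frac R{h'-h}\Big)^qA(h)^2\qquad\text{for }h'>h\ge h_0 .
\]
For $h_i=h_0+4R(1-2^{-i})$, induction yields $A(h_i)\le2^{-qi}$. Thus $v\le h_0+4R$. The same argument with the lower truncations gives $v\ge h_0-4R$. As $v$ has mean zero, $\|v\|_\infty\le8R$.

Finally, $v_n=G_{b_n}f_n$ is bounded in $E_0$. Along a subsequence it converges to some $v_*$, weakly in $E_0$ and strongly in $L^2_0$. Then $D_{b_n}v_n\rightharpoonup D_bv_*$ in $L^N(\mathrm dV)$. Since $W$ is nonnegative and convex in $\zeta$,
\[
I_{b,f}(v_*)\le\liminf I_{b_n,f_n}(v_n)\le\lim I_{b_n,f_n}(G_bf)=I_{b,f}(G_bf).
\]
So $v_*=G_bf$, and the whole sequence converges.
\end{proof}

Next we show that $K_b$ is the derivative of $G_b$ at zero.

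\begin{prop}\label{diff}
If $b_n\to b$ and $0\ne f_n\to0$ in $L^2_0$, then $\|G_{b_n}f_n-K_bf_n\|_2=o(\|f_n\|_2)$.
\end{prop}

\begin{proof}
Put $\var_n=\|f_n\|_2$, $v_n=G_{b_n}f_n$, $g_n=f_n/\var_n$ and $z_n=v_n/\var_n$. Fix a basis function $\phi\ne1$ of Lemma \ref{spec} for the parameter $b$. By \eqref{EL}, \eqref{taylor}, H\"older's inequality and $\E(v_n)\le C\var_n^2$,
\[
|\ip{f_n}\phi-Q_{b_n}(v_n,\phi)|\le C_\phi\big(\delta\var_n+C_\delta\,\var_n^{2(N-1)/N}\big)\qquad\text{for every }\delta>0.
\]
For $N\ge3$ the last exponent exceeds $1$, and for $N=2$ the left side vanishes. In both cases the left side is $o(\var_n)$. Since $Q_b(z_n,z_n)\le C$, we also have $Q_{b_n}(z_n,\phi)-Q_b(z_n,\phi)\to0$. Therefore, by \eqref{eig},
\[
\Lambda_\phi\ip{z_n-K_bg_n}\phi=Q_b(z_n,\phi)-\ip{g_n}\phi\to0 .
\]
The sequence $z_n-K_bg_n$ is precompact in $L^2_0$, by \eqref{poinc} and the compactness of $K_b$. Each of its Fourier coefficients tends to zero, so it tends to zero in norm.
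\end{proof}

The Pohozaev identity follows directly from minimality, and needs no regularity theory.

\begin{lem}[Pohozaev identity]\label{poh}
Let $f\in L^2_0$ be bounded and let $w=w_0+G_bf$. Then
\[
\int_\Sigma(1-f)\,w_s\dd\mu=\frac{N-1}N .
\]
\end{lem}

\begin{proof}
For $a\in\R$ let $v^a(s,\theta)=w(s+a,\theta)-w_0(s)$ and $t_a(s)=t(s-a)$. Then $v^0=G_bf$. Also $v^a\in E$, because $t_a\sim t$ for fixed $a$ and $t_a-t$ decays exponentially. At the point $(s-a,\theta)$, the integrand $W(t\e,D_bv^a)$ takes the value of
\[
\tfrac1N|D_bw|^N+\tfrac{N-1}Nt_a^N-t_a^{N-1}w_s
\]
at $(s,\theta)$. Hence
\begin{align*}
I_{b,f}(v^a)-I_{b,f}(v^0)={}&\int_\Sigma\Big[\tfrac{N-1}N(t_a^N-t^N)-(t_a^{N-1}-t^{N-1})w_s\Big]\dd V\\
&-\int_0^a\int_\Sigma f(s,\theta)\,w_s(s+r,\theta)\dd\mu\dd r .
\end{align*}
Here $w_s\in L^\infty+L^N(\mathrm dV)$, while $t'$ and $f\rho$ decay exponentially. So the right side is differentiable at $a=0$, with derivative $-\frac{N-1}N+\int w_s\dd\mu-\int fw_s\dd\mu$. This derivative vanishes because $v^0$ is a minimizer.
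\end{proof}

\section{The bifurcation result: proof of Theorem \ref{main}}

Let $P$ be the orthogonal projection of $L^2_0$ onto the complement of $Z$. For $\al>0$ define
\[
T_\al:L^2_0\to L^2_0,\qquad T_\al f=1-\frac{e^{-NPG_bf}}{\int_\Sigma e^{-NPG_bf}\dd\mu}.
\]
Then $T_\al0=0$, and $T_\al$ commutes with $\Or(N)$. Suppose $\al_n\to\al>0$ and $f_n\rightharpoonup f$. By Proposition \ref{G} and the boundedness of $Z$, the functions $y_n=PG_{b_n}f_n$ are uniformly bounded and converge in $L^2_0$, so $T_{\al_n}f_n\to T_\al f$ strongly. Thus $(\al,f)\mapsto T_\al f$ is continuous, and it is compact for $\al$ in compact sets.

If moreover $0\ne f_n\to0$, then $\|y_n\|_\infty\to0$ and $\|y_n\|_2\le C\|f_n\|_2$ by \eqref{bounds}. So $e^{-Ny_n}=1-Ny_n+o(\|f_n\|_2)$ in $L^2(\mu)$. Since $y_n$ has mean zero, Proposition \ref{diff} gives
\begin{equation}\label{lin}
T_{\al_n}f_n=NPK_bf_n+o(\|f_n\|_2)\qquad\text{in }L^2_0 .
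\end{equation}
In particular, $NPK_b$ is the Fr\'echet derivative of $T_\al$ at $0$.

We say that $(\al,f)$ is a \emph{fixed pair} if $T_\al f=f$. Despite the projection, every fixed pair yields a solution of \eqref{eq}.

\begin{prop}\label{sol}
If $(\al,f)$ is a fixed pair, then $u:=U_\al+\ln(1-f)$ is a $C^{1,\eta}_{loc}$ solution of \eqref{eq} that satisfies \eqref{asy} and \eqref{mass}. On any compact set of fixed pairs where $Nb>\gamma$, the map $(\al,f)\mapsto e^u\in X_\gamma$ is continuous.
\end{prop}

\begin{proof}
\emph{Step 1: the multiplier vanishes.} Let $v=G_bf$ and $w=w_0+v$, and write $Pv=v-\lambda Z$. Then $1-f=\kappa e^{-Nv+N\lambda Z}$ for some $\kappa>0$, so $f$ is bounded. By \eqref{rho},
\[
F:=(1-f)\rho=(N-1)\kappa\,e^{(N-1)s-Nw+N\lambda Z},\qquad F_s=(N-1-Nw_s+N\lambda t')F .
\]
Both $F$ and $F_s$ are integrable on $\Sigma$, and $\int F\dd V=1$. Lemma \ref{poh} therefore gives
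\[
0=\int_\Sigma F_s\dd V=(N-1)-N\cdot\frac{N-1}N+N\lambda\int_\Sigma t'F\dd V .
\]
Since $t'F>0$, we conclude that $\lambda=0$. Hence $u=-Nw+\text{const}$, and
\begin{equation}\label{sup}
\|u-U_\al\|_\infty\le2N\|v\|_\infty\le C\|f\|_2^{1/(N-1)} .
\end{equation}

\emph{Step 2: the equation.} As a function of $x$, $v$ is bounded and has gradient in $L^N(\R^N\setminus\{0\})$. Thus $u\in W^{1,N}_{loc}(\R^N)$. Any $\varphi\in C^1_c(\R^N)$, viewed on $\Sigma$, is bounded, vanishes for large $s$, and satisfies $|D\varphi|\le Ce^{s/b}$. So $\varphi\in E$, and
\[
\int_\Sigma\A(t\e)\cdot D_b\varphi\dd V=\int_\Sigma t^{N-1}\varphi_s\dd V=-\int_\Sigma\varphi\dd\mu .
\]
Adding \eqref{EL}, we find $-\int\A(D_bw)\cdot D_b\varphi\dd V=\int(1-f)\varphi\dd\mu$. By \eqref{transfer}, this is the weak form of \eqref{eq}. The total mass is $M_\al\int(1-f)\dd\mu=M_\al$.

\emph{Step 3: the estimates.} The first bound in \eqref{asy} follows from \eqref{sup}, and then \eqref{reg} gives $u\in C^{1,\eta}_{loc}(\R^N)$. For $R\ge1$, the function $u_R(y)=u(Ry)+Nb\ln R$ is bounded on $\{\frac12<|y|<2\}$, uniformly in $R$, and it solves $-\Delta_Nu_R=R^{-b}|y|^{N\al}e^{u_R}$. By \eqref{reg}, $|\nabla u_R|\le C$ on $\{|y|=1\}$. This proves the second bound in \eqref{asy}.

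\emph{Step 4: continuity.} The bounds just proved are uniform on a compact set of fixed pairs. Let $(\al_n,f_n)\to(\al,f)$ in such a set. By \eqref{reg}, the solutions $u_n$ are precompact in $C^1_{loc}(\R^N)$. Their only possible limit is $u$, because $1-f_n(s,\theta)=\exp\big[(u_n-U_{\al_n})(e^{s/b_n}\theta)\big]$ and $f_n\to f$. Furthermore, \eqref{asy} gives
\[
e^{u_n}+|\nabla e^{u_n}|\le C(1+|x|)^{-\beta}\qquad\text{for some fixed }\beta>\max\{\gamma,1\}.
\]
Together these imply $e^{u_n}\to e^u$ in $X_\gamma$.
\end{proof}

It remains to find nontrivial fixed pairs. Given a closed subgroup $\mathcal G\subset\Or(N)$, let $H$ be the subspace of $\mathcal G$-invariant functions in $L^2_0$. Let $d_j$ be the dimension of the $\mathcal G$-invariant part of $\Y_j$.

\begin{prop}\label{bif}
Suppose that $k\ge2$ and $d_k$ is odd. Let $J=[\al_-,\al_+]$, where
\[
\al(k-1)<\al_-<\al(k)<\al_+<\al(k+1).
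\]
Then there is a compact connected set of fixed pairs in $J\times H$ that contains $(\al(k),0)$ and at least one other pair, and in which $f$ is non-radial for every other pair.
\end{prop}

\begin{proof}
By Lemma \ref{spec}, $NPK_b$ vanishes on $Z$ and acts as $N/\Lambda_{j,i}$ on $\psi_{j,i}\Y_j$ for $(j,i)\ne(0,0),(0,1)$. For $\al\in J$, it therefore has the eigenvalue $1$ only if $\al=\al(k)$, and the eigenspace is then $\psi_{k,0}\Y_k$. Its eigenvalues larger than $1$ are the numbers $N/\Lambda_{j,0}$ with $j\ge1$ and $\al(j)<\al$.

\emph{Step 1: small fixed points.} Let $(\al_n,f_n)\to(\al,0)$ be fixed pairs in $J\times H$ with $f_n\ne0$. By \eqref{lin} and the compactness of $K_b$, a subsequence of $f_n/\|f_n\|_2$ converges to a unit vector $g$ with $g=NPK_bg$. Hence $\al=\al(k)$ and $g$ is non-radial. It follows that there is $r>0$ such that every fixed pair in $J\times H$ with $0<\|f\|_2\le r$ has $f$ non-radial and $\al\ne\al_\pm$. Let $\mathcal S$ consist of these pairs and of $(\al(k),0)$. The same argument shows that $\mathcal S$ is closed, so it is compact by the compactness of $T$.

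\emph{Step 2: the index changes.} At $\al_\pm$, the number $1$ is not an eigenvalue of the derivative $NPK_b$. By the Leray--Schauder formula \cite[Chapter 3]{AM}, the index of $\mathrm{id}-T_{\al_\pm}$ at $0\in H$ is $(-1)^{n_\pm}$, where $n_\pm$ counts the eigenvalues of $NPK_b|_H$ larger than $1$, with multiplicity. We have $n_-=d_1+\dots+d_{k-1}$ and $n_+=n_-+d_k$. The two indices therefore differ.

\emph{Step 3: the continuum.} We claim that the component of $(\al(k),0)$ in $\mathcal S$ reaches $\{\|f\|_2=r\}$. This will prove the proposition.

Suppose it does not. Recall Whyburn's lemma (see \cite[Lemma 1.1]{R}): if no connected subset of a compact metric space meets both of two disjoint closed sets, then the space splits into two disjoint compact sets, each containing one of them. So $\mathcal S=\mathcal S_1\sqcup\mathcal S_2$ with $\mathcal S_1,\mathcal S_2$ compact, $(\al(k),0)\in\mathcal S_1$ and $\mathcal S\cap\{\|f\|_2=r\}\subset\mathcal S_2$. Let $\Omega$ be the open $\var$-neighborhood of $\mathcal S_1\cup(J\times\{0\})$ in $J\times H$. For small $\var$, its closure lies in $\{\|f\|_2<r\}$ and misses $\mathcal S_2$. Hence there is no fixed pair on the boundary of $\Omega$ in $J\times H$. By homotopy invariance, $\deg(\mathrm{id}-T_\al,\Omega_\al,0)$ is constant on $J$, where $\Omega_\al=\{f:(\al,f)\in\Omega\}$. At $\al_\pm$ the only fixed point in $\Omega_{\al_\pm}$ is $0$, so this contradicts Step 2.
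\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Let $\mathcal P_k$ be the space of homogeneous polynomials of degree $k$. The decomposition $\mathcal P_k=\Y_k\oplus|x|^2\mathcal P_{k-2}$ commutes with $\Or(N)$. So $d_k$ is the difference of the dimensions of the $\mathcal G$-invariant parts of $\mathcal P_k$ and $\mathcal P_{k-2}$.

For $\mathcal G=\Or(N-1)$, the invariant polynomials are the polynomials in $|x'|^2$ and $x_N$, where $x=(x',x_N)$. Those in $\mathcal P_k$ form a space of dimension $[\frac k2]+1$. For $\mathcal G=\Or(N-l)\times\Or(l)$, they are the polynomials in $|x'|^2$ and $|x''|^2$, where $x=(x',x'')\in\R^{N-l}\times\R^l$. For even $k$ the dimension is $\frac k2+1$. In both cases $d_k=1$.

Choose $J$ so short that $Nb>\gamma$ on $J$, and apply Proposition \ref{bif}. The function $u=U_\al+\ln(1-f)$ has exactly the same symmetries as $f$. By Proposition \ref{sol}, the set of fixed pairs is thus mapped onto a continuum of $\mathcal G$-invariant non-radial solutions in the sense of Definition \ref{def}. It bifurcates from $(\al(k),U_{\al(k)})$, and its elements are of class $C^{1,\eta}_{loc}$ and satisfy \eqref{asy} and \eqref{mass}.

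Finally, suppose that $u$ is invariant under both $\Or(N-l)\times\Or(l)$ and $\Or(N-l')\times\Or(l')$, with $l<l'$. Given $x\in\R^N$, an element of $\Or(N-l)$ makes its first $N-l'$ coordinates vanish. An element of $\Or(l')$ then moves it to $(0,\dots,0,|x|)$. So $u$ is radial, and the continua in (ii) meet only at the bifurcation point. \qed

\end{document}
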